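\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Waveguide potentials unknown up to the boundary]{Recovering a waveguide potential that is unknown up to the boundary from one arbitrary lateral Neumann observation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We recover the potential of the dynamic Schr\"odinger equation in an infinite cylinder from the Neumann trace of one solution on an arbitrary boundary strip. Logarithmic stability was known for potentials prescribed near the boundary. We remove this assumption when the unknown part of the potential decays fast enough along the axis, and all the decay rates of the earlier theorem are allowed. In the setting of that theorem, where the potentials are bounded in $W^{2N,\infty}$, we also extend the range of the logarithmic exponent from $(0,N/2)$ to $(0,2N)$. An example shows that the exponent $2N$ cannot be reached.
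\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the recovery of the electric potential of a quantum waveguide from the boundary flux of a single wave. Bellassoued, Kian and Soccorsi \cite{BKS} showed that the flux may be recorded on an arbitrarily thin strip, on condition that the potential is already known near the whole boundary. We show that decay along the waveguide can take the place of this condition. We also find the best range for the exponent in their stability estimate.

\subsection{Inverse problem}
Let $\omega\subset\R^{n-1}$, $n\ge3$, be a bounded connected open set with $C^\infty$ boundary. Put $\Omega:=\omega\times\R$ and $\Gamma:=\p\omega\times\R$. We write $x=(x',x_n)$, $\rho(x):=\operatorname{dist}(x',\p\omega)$ and $\seq{s}:=(1+s^2)^{1/2}$. For two real potentials $p_1,p_2$ and one real initial state $u_0$, let $u_j$ solve
\begin{equation}\label{ibvp}
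-i\p_tu_j-\Delta u_j+p_ju_j=0\ \text{ in }\Omega,\qquad u_j=0\ \text{ on }\Gamma,\qquad u_j|_{t=0}=u_0 .
\end{equation}
Fix $T>0$ and a nonempty relatively open set $S_*\subset\p\omega$, and put $\Gamma_*:=S_*\times\R$. We want to estimate $p_1-p_2$ in terms of
$$
\delta:=\|\p_\nu(u_1-u_2)\|_{L^2(\Gamma_*\times(0,T))},
$$
where $\nu$ is the outward unit normal. No geometric condition is put on $\omega$ or $S_*$, so there may be trapped rays that never meet $\Gamma_*$.

\subsection{Existing papers}
The use of Carleman estimates for single measurement problems goes back to Bukhgeim and Klibanov \cite{BK}. For the Schr\"odinger equation in a bounded domain, Baudouin and Puel \cite{BP} obtained Lipschitz stability from a large part of the boundary. Mercado, Osses and Rosier \cite{MOR} reduced this part by means of weights that depend on one space coordinate. Bellassoued and Choulli \cite{BC} allowed an arbitrary part, with logarithmic stability, for potentials known near the boundary. The extension to systems in \cite{DY} also needs the potentials to be known on a suitable subdomain.

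Imanuvilov and Yamamoto treated arbitrary sub-boundaries without such knowledge in two situations. In \cite{IY1} the unknown is the factor $f$ of a source $R(t)f(x)$, which does not cover the source $(p_2-p_1)(x)u_2(x,t)$ arising here. In \cite{IY2} the equation is parabolic and the Fourier coefficients of the initial state must decay very fast.

For waveguides, Kian, Phan and Soccorsi \cite{KPS1,KPS2} proved Lipschitz and H\"older estimates under a geometric condition on $S_*$; see \cite{HRS} for systems. The closest result to ours, and the best one we know for arbitrary strips, is the main theorem of \cite{BKS}. It takes $N=[n/4]+1$ and potentials bounded in $W^{2N,\infty}(\Omega)$. They must agree near $\Gamma$ and differ by $O(e^{-b\seq{x_n}^d})$, and $|u_0|\ge\kappa\seq{x_n}^{-d_0/2}$ is required away from $\Gamma$. If $d>3d_0/2$, it bounds $\|p_1-p_2\|_{L^2(\Omega)}$ by $C\Phi(\delta_1)^\epsilon$ for all $\epsilon<N/2$. Here $\delta_1$ is the $H^1(0,T;L^2(\Gamma_*))$-norm of $\p_\nu(u_1-u_2)$, and
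$$
\Phi(s):=s+|\log s|^{-1},\qquad \Phi(0):=0 .
$$
(The proof in \cite{BKS} uses only $d>2d_0/3$.)

\subsection{Main results}
Fix an integer $N\ge1$ and positive numbers $M,b,d,\kappa$. Our standing assumptions are, for $j=1,2$,
\begin{gather}
\|p_j\|_{W^{2N,\infty}(\Omega)}\le M,\qquad \|u_0\|_{H^{2N+2}(\Omega)}\le M,\label{A1}\\
(-\Delta+p_j)^ku_0=0\ \text{ on }\Gamma,\qquad 0\le k\le N,\label{A2}\\
|p_1(x)-p_2(x)|\le Me^{-b\seq{x_n}^d},\qquad x\in\Omega.\label{A3}
\end{gather}
Let $H_j\ge-M$ be the Dirichlet realization of $-\Delta+p_j$ in $L^2(\Omega)$. The compatibility conditions \eqref{A2} give $u_0\in D(H_j^{N+1})$, and $u_j(t)=e^{-itH_j}u_0$ is defined for all $t\in\R$. Elliptic regularity in $\Omega$ (see \cite{KPS2}) gives
\begin{equation}\label{reg}
\|f\|_{H^{2k}(\Omega)}\le C\sum_{l=0}^k\|H_j^lf\|_{L^2(\Omega)},\qquad f\in D(H_j^k),\quad k\le N+1.
\end{equation}

Our main result does not require $p_1$ and $p_2$ to agree anywhere. Since $u_0$ vanishes on $\Gamma$, the lower bound on $|u_0|$ must contain the factor $\rho$.

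\begin{theorem}\label{T1}
Let $N>(n+2)/4$. Assume \eqref{A1}--\eqref{A3} and
\begin{equation}\label{low}
|u_0(x)|\ge\kappa\,\rho(x)\seq{x_n}^{-d_0/2}\ \text{ in }\Omega,\qquad d_0>1,\qquad d>\frac{2d_0+7}{6}.
\end{equation}
Put $\epsilon_*:=2N$ if $d>2$ and $\epsilon_*:=Nd/2$ if $d\le2$. For each $\epsilon\in(0,\epsilon_*)$ there is a constant $C=C(\omega,S_*,T,N,M,b,d,d_0,\kappa,\epsilon)$ such that
\begin{align}
\|\rho\,(p_1-p_2)\|_{L^2(\Omega)}&\le C\,\Phi(\delta)^\epsilon,\label{E1}\\
\|p_1-p_2\|_{L^2(\Omega)}&\le C\,\Phi(\delta)^{\epsilon(1-\frac1{2N})}.\label{E2}
\end{align}
\end{theorem}

The inequality $d_0>1$ is forced by $u_0\in L^2(\Omega)$, and it implies $3d_0/2>(2d_0+7)/6$. So every pair $(d,d_0)$ in the theorem of \cite{BKS} is covered. In all cases, the exponent in \eqref{E2} can be taken larger than $N/2$.

For uniqueness, one end of the waveguide is enough, and \eqref{A2} puts no constraint on the competing potential.

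\begin{corollary}\label{C1}
Let $N$, $p_2$, $u_0$ and $d$ be as in Theorem \ref{T1}. Let $p_1\in W^{2,\infty}(\Omega)$ be real and satisfy \eqref{A3} for $x_n\ge0$. If $\p_\nu u_1=\p_\nu u_2$ on $S_*\times(y_0,\infty)\times(0,T)$ for some $y_0\in\R$, then $p_1=p_2$ in $\Omega$.
\end{corollary}

We next return to the setting of \cite{BKS}. Let $\omega_0\subset\omega$ be open and connected, with $\omega\setminus\omega_0$ compact, and put $\Omega_0:=\omega_0\times\R$. Connectedness is implicit in \cite{BKS}, where the solution is continued from $S_*$ through $\omega_0$.

\begin{theorem}\label{T2}
Let $N>n/4$. Assume \eqref{A1}--\eqref{A3}, $p_1=p_2$ in $\Omega_0$, and
\begin{equation}\label{low2}
|u_0(x)|\ge\kappa\seq{x_n}^{-d_0/2}\ \text{ in }\Omega\setminus\Omega_0,\qquad d>d_0/3>0.
\end{equation}
For each $\epsilon\in(0,2N)$ there is $C$, depending on $\omega_0$ and on the quantities listed in Theorem \ref{T1}, such that
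\begin{equation}\label{E3}
\|p_1-p_2\|_{L^2(\Omega)}\le C\,\Phi(\delta)^\epsilon .
\end{equation}
\end{theorem}

The range $\epsilon<2N$ cannot be enlarged.

\begin{theorem}\label{T3}
Let $N\ge1$, $b,d,T>0$ and $d_0>1$. There are $\omega$, $\omega_0$, $S_*$, positive constants $M,\kappa,c,C$, and for each large integer $m$ a triple $(p_1,p_2,u_0)$, with the following properties. The triple satisfies \eqref{A1}--\eqref{A3} and the lower bounds on $|u_0|$ in \eqref{low} and \eqref{low2}. Moreover $p_1=p_2$ in $\Omega_0$, and
$$
\delta\le\delta_1\le Ce^{-cm},\qquad \|\rho\,(p_1-p_2)\|_{L^2(\Omega)}\ge c\,m^{-2N}(\log m)^{1/(2d)}.
$$
Hence \eqref{E1} and \eqref{E3} fail for every $\epsilon\ge2N$, even with $\delta_1$ in place of $\delta$.
\end{theorem}

\subsection{Comments}
The proof of Theorem \ref{T1} carries information along the axis instead of across the section. We first discard the energies above $\mu^2$. Far down the waveguide, $p_1-p_2$ is so small that elliptic unique continuation from the strip controls the filtered solution on a whole cross-section. A Carleman weight depending on $x_n$ is constant in the normal direction, so it produces no term on $\Gamma$. We use such weights to bring the smallness back towards the origin, one scale at a time, and then to run the Bukhgeim--Klibanov argument. The energy filter is removed only at the end, which is why the exponent is sharp.

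Several tools are borrowed. Weights in one coordinate come from \cite{MOR}. Convex weights are the standard means of continuing a solution from infinity \cite{Me,EKPV}, and adapting their convexity to a summable coefficient is an idea used in \cite{KT}. Our filter is the Fourier--Bros--Iagolnitzer kernel of \cite{LR2}, also used in \cite{BKS}. The passage to an elliptic equation in one more variable follows \cite{LR1,IY1}. Theorem \ref{T3} rests on the classical tunnelling mechanism in rotationally symmetric geometries; compare \cite{Le}.

The results have the following limits.
\begin{itemize}
\item Theorem \ref{T1} needs $N=[n/4]+2$ when $n\equiv2,3\pmod4$, one more than in \cite{BKS}. This serves only to bound $\p_tu_2/\rho$.
\item We do not know whether the exponents are optimal in \eqref{E2}, or in \eqref{E1} when $d\le2$. The optimality in Theorem \ref{T3} concerns estimates that are valid for all cross-sections and uniform in $u_0$ under the a priori bounds, like the estimate of \cite{BKS}.
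\item We do not settle the case $d\le(2d_0+7)/6$ without knowledge near $\Gamma$. If \eqref{A3} is dropped altogether, one may take potentials independent of $x_n$. The question then contains the uniqueness problem for an arbitrary sub-boundary of a bounded domain, which to our knowledge is open.
\end{itemize}

Section \ref{S2} contains a Carleman estimate and the statement of a unique continuation lemma. Theorems \ref{T1} and \ref{T2} and Corollary \ref{C1} are deduced from them in Section \ref{S3}. The lemma is proved in Section \ref{S4}, and Theorem \ref{T3} in Section \ref{S5}.

\section{Preliminary estimates}\label{S2}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$, and put
$$
P:=-i\p_t-\Delta+p_1,\qquad q:=p_2-p_1,\qquad \Omega(y):=\omega\times(y,y+1).
$$
Positive constants $C,c$, and the thresholds implied by the word ``large'', depend only on the quantities listed in the theorems and on the auxiliary exponents fixed below.

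\subsection{A Carleman estimate for the Schr\"odinger equation}
Let $J=[y_-,y_+]$, $g\ge1+2M$ and $\lambda\ge2$. Let $B\in C^2(J)$ satisfy
\begin{equation}\label{B}
B\ge g,\qquad |B'|\le B,\qquad |B''|\le B,\qquad \int_JB^2\le\lambda^3 .
\end{equation}
Define $\phi$ on $J$ by $\phi(y_-)=0$, $\phi'(y_-)=\lambda$ and $\phi''=B^2/\lambda^2$. Then
\begin{equation}\label{phi}
\lambda\le\phi'\le2\lambda,\qquad \phi'^2\phi''\ge B^2,\qquad |\phi^{(4)}|\le4B^2/\lambda^2\le B^2 .
\end{equation}
We regard $B$ and $\phi$ as functions of the coordinate $x_j$, where $j=1$ or $j=n$.

\begin{proposition}\label{P1}
Let $w\in C^1(\R;H^2(\Omega)\cap H^1_0(\Omega))$ be bounded together with $\p_tw$, and supported in $\{x_j\in J\}$. If $j=1$, assume also that $w$ vanishes near $\Gamma$. Then, with an absolute constant $C_0$,
\begin{equation}\label{carl}
\|B^{1/2}e^{\phi}w(t_0)\|^2\le C_0\int_\R e^{-2g^2(t-t_0)^2}\|e^\phi Pw(t)\|^2\,dt,\qquad t_0\in\R .
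\end{equation}
\end{proposition}

\begin{proof}
We may take $t_0=0$. Put $z:=e^{\phi-g^2t^2}w$ and $f:=e^{\phi-g^2t^2}Pw$. Then $L_1z+L_2z=f-p_1z$, where
$$
L_1:=-i\p_t-\Delta-\phi'^2,\qquad L_2:=2\phi'\p_j+\phi''-2ig^2t .
$$
Integration by parts over $\Omega\times\R$ gives
$$
2\re\iint L_1z\,\overline{L_2z}=\iint4\phi''|\p_jz|^2+\big(4\phi'^2\phi''-\phi^{(4)}-2g^2\big)|z|^2 .
$$
There is no boundary term, because $z$ and $\p_jz$ both vanish on $\Gamma$. For $k\ne j$, the term $-\p_k^2z$ contributes $\iint2\phi'\p_j|\p_kz|^2+2\phi''|\p_kz|^2=0$. By \eqref{phi}, the right hand side is at least $\iint|Bz|^2$. Since $|f-p_1z|^2\le2|f|^2+|Bz|^2/2$, we obtain
\begin{equation}\label{c1}
\iint|L_1z|^2+|L_2z|^2+\tfrac12|Bz|^2\le2\iint|f|^2 .
\end{equation}

Next, $\p_tz=i(L_1z+\Delta z+\phi'^2z)$ gives
$$
\frac{d}{dt}\int_\Omega B|z|^2=-2\im\int_\Omega B\,(L_1z)\,\bar z+2\im\int_\Omega B'\,(\p_jz)\,\bar z .
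$$
We also have $2\phi'\im(\bar z\,\p_jz)=\im(\bar z\,L_2z)+2g^2t|z|^2$. For $|t|\le1/g$ it follows that
$$
\Big|\frac{d}{dt}\int_\Omega B|z|^2\Big|\le\int_\Omega\big(2|L_1z|+|L_2z|+|Bz|\big)|Bz| .
$$
Now integrate the derivative of $(1+gt)\int_\Omega B|z|^2$ over $(-1/g,0)$. As $g\le B$, the result is bounded by an absolute multiple of the left hand side of \eqref{c1}. This proves \eqref{carl}.
\end{proof}

We use two kinds of cut-off functions. The first is a function $\chi(x')\in C_0^\infty(\omega)$. The second is a translate of a fixed smooth nondecreasing function $\chi_0(x_n)$, equal to $0$ for $x_n\le0$ and to $1$ for $x_n\ge1$. For either kind, one integration by parts in $\int|\nabla\chi\cdot\nabla w|^2$ gives
\begin{equation}\label{comm}
\|[\Delta,\chi]w\|^2\le C\|w\|_{L^2(\supp\nabla\chi)}\|w\|_{H^2(\Omega)},\qquad w\in H^2(\Omega).
\end{equation}

\subsection{Stability of unique continuation at low energy}
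Fix $\beta\in(1,2)$, and then an integer $k$ such that $2k\ge N$ and $\beta_0:=2k/(2k-1)<\beta$. For $\mu\ge1$ set
\begin{equation}\label{vmu}
\pi_\mu(E):=e^{-(E/\mu^2)^{2k}},\qquad v_\mu:=\pi_\mu(H_1)\p_tu_1-\pi_\mu(H_2)\p_tu_2 .
\end{equation}
Assume $\delta<1$ and put $\ell:=|\log\delta|\in(0,\infty]$. We call a time $t\in\R$ \emph{admissible} (for $\mu$) if
\begin{equation}\label{adm}
\text{(i)}\ \ |t|\le T/2\ \text{ and }\ \ell\ge\mu^\beta,\qquad\text{or}\qquad\text{(ii)}\ \ \ell\ge\mu^{1+\beta}\seq{t}^2 .
\end{equation}

\begin{lemma}\label{L1}
Assume \eqref{A1}--\eqref{A3}. For large $\mu$ and every admissible $t$, the following hold.
\begin{enumerate}
\item[(a)] If $|y|^d\ge\mu^\beta$, then $\|v_\mu(t)\|_{L^2(\Omega(y))}\le e^{-c\mu^\beta}$.
\item[(b)] If $q=0$ in $\Omega_0$ and $\mathcal K\subset\omega_0$ is compact, then $\|v_\mu(t)\|_{L^2(\mathcal K\times\R)}\le e^{-c\mu^\beta}$. Here $c$ and the threshold for $\mu$ also depend on $\mathcal K$.
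\end{enumerate}
\end{lemma}

The proof is given in Section \ref{S4}.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S3}

By \eqref{A3}, $\|q\|\le C$. Since $\Phi(\delta)\ge\delta$, we only need to consider small $\delta$. If $\delta=0$, every time is admissible and $\mu$ may be taken arbitrarily large below.

\subsection{Linearization}
Put $R_\mu:=\pi_\mu(H_2)\p_tu_2$. Each term of $v_\mu$ solves its own Schr\"odinger equation, so
\begin{equation}\label{lin}
Pv_\mu=qR_\mu\ \text{ in }\Omega\times\R,\qquad v_\mu=R_\mu=0\ \text{ on }\Gamma\times\R .
\end{equation}
The spectral theorem and \eqref{reg} give, uniformly in $\mu$ and $t\in\R$,
\begin{equation}\label{bd}
\|v_\mu(t)\|_{H^2(\Omega)}+\|R_\mu(t)\|_{H^{2N}(\Omega)}\le C .
\end{equation}
For fixed $\mu$, the function $\p_tv_\mu$ is also continuous and bounded with values in $H^2\cap H^1_0$. Finally, $\p_t(u_1-u_2)(0)=iqu_0$ and $0\le1-\pi_\mu(E)\le(|E|/\mu^2)^N$. Hence
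\begin{equation}\label{init}
\|v_\mu(0)-iqu_0\|\le C\mu^{-2N}.
\end{equation}
We shall also use that $\int_{|t|>r}e^{-2g^2t^2}dt\le Ce^{-2g^2r^2}$ for $g\ge1$ and $r\ge0$.

\subsection{Propagation of smallness along the axis}
Lemma \ref{L1}(a) controls $v_\mu$ at distance $\mu^{\beta/d}$ from the origin. We need control at a distance that is only a power of $\log\mu$.

\begin{lemma}\label{L2}
Let $4/3<\gamma<d$ with $\gamma\ne2$. There are $Y_0$ and $C_*$ with the following property. Let $\mu$ be large, $Y_0\le Y\le\mu^{\beta/d}$ and $r>0$. Assume that every $t$ with
\begin{equation}\label{horizon}
|t|\le r+C_*\max\big(Y^{2-\gamma},\mu^{\beta(2-\gamma)/d}\big)
\end{equation}
is admissible. Then for $|t|\le r$, the norms of $v_\mu(t)$ in $L^2(\Omega(Y))$ and in $L^2(\Omega(-Y-1))$ are at most $e^{-Y^\gamma}$.
\end{lemma}

\begin{proof}
By the symmetry $x_n\mapsto-x_n$ it suffices to treat $\Omega(Y)$. Put $\Lambda:=16^3$, so that $\Lambda^{\gamma-1}\ge16$. Set
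$$
\mathcal N(Y,r):=\sup_{|t|\le r}\|v_\mu(t)\|_{L^2(\Omega(Y))},\qquad r_Y:=2\Lambda Y^{2-\gamma}.
$$
We claim that for all large $Y$, and all $\mu\ge1$ and $r>0$,
\begin{equation}\label{step}
\mathcal N(\Lambda Y,r+r_Y)\le e^{-(\Lambda Y)^\gamma}\quad\Longrightarrow\quad\mathcal N(Y,r)\le e^{-Y^\gamma}.
\end{equation}

We use Proposition \ref{P1} with $j=n$ and
$$
J=[0,\Lambda Y+1],\qquad \lambda=2Y^{\gamma-1},\qquad B=g=\big(4Y^{3\gamma-4}/\Lambda\big)^{1/2}.
$$
Its assumptions hold for large $Y$ because $\gamma>4/3$. We have $2Y^{\gamma-1}x_n\le\phi\le4Y^{\gamma-1}x_n$ on $J$. Take $|t_0|\le r$ and $w=\chi v_\mu$, where $\chi=\chi_0(x_n)-\chi_0(x_n-\Lambda Y)$. Then $Pw=\chi qR_\mu-[\Delta,\chi]v_\mu$, and there are three contributions to the right hand side of \eqref{carl}.

First, \eqref{A3} and \eqref{bd} give
$$
\|e^\phi\chi qR_\mu(t)\|\le C\sup_{s\ge0}e^{4Y^{\gamma-1}s-bs^d}\le C\exp\big(CY^{(\gamma-1)d/(d-1)}\big).
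$$
The exponent is $o(Y^\gamma)$, since $\gamma<d$. Second, the part of the commutator supported in $\Omega(0)$ contributes at most $Ce^{8Y^{\gamma-1}}$. Third, on $\Omega(\Lambda Y)$ we have $\phi\le8\Lambda Y^\gamma$. We split the time integral at $|t-t_0|=r_Y$ and use \eqref{comm}, \eqref{bd} and the hypothesis in \eqref{step}. This part then contributes at most
$$
Ce^{16\Lambda Y^\gamma}\big(e^{-\Lambda^\gamma Y^\gamma}+e^{-2g^2r_Y^2}\big)\le C,
$$
because $g^2r_Y^2=16\Lambda Y^\gamma$.

On $\Omega(Y)$ we have $\chi=1$ and $\phi\ge2Y^\gamma$. Thus $\|v_\mu(t_0)\|_{L^2(\Omega(Y))}^2\le e^{-4Y^\gamma+o(Y^\gamma)}$, which proves \eqref{step}.

Now let $Y_i:=\Lambda^iY$, and let $I\ge0$ be the first index with $Y_I^d\ge\mu^\beta$. Then $Y_I\le\Lambda\mu^{\beta/d}$, so $Y_I^\gamma=o(\mu^\beta)$. The geometric sum $r':=\sum_{i<I}r_{Y_i}$ is bounded by the last term of \eqref{horizon}, for a suitable $C_*$. Lemma \ref{L1}(a) therefore gives $\mathcal N(Y_I,r+r')\le e^{-c\mu^\beta}\le e^{-Y_I^\gamma}$. We conclude by applying \eqref{step} $I$ times.
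\end{proof}

\subsection{An a priori estimate}
The next lemma is the Bukhgeim--Klibanov step. It serves for both theorems.

\begin{lemma}\label{L3}
Let $Y\ge1$, $r>0$, $|J|\ge1$ and $\Theta:=\lambda|J|$. Let $0\le\chi\le1$ be a cut-off function satisfying \eqref{comm} and such that Proposition \ref{P1} applies to $\chi v_\mu$. Assume that for a.e.\ $x\in\supp\chi$ with $|x_n|\le Y+1$,
\begin{equation}\label{abs}
\int_\R e^{-2g^2t^2}|q(x)R_\mu(x,t)|^2dt\le\frac{B(x_j)}{8C_0}\,|q(x)u_0(x)|^2 .
\end{equation}
Then
\begin{equation}\label{apriori}
\|\chi qu_0\|^2\le Ce^{5\Theta}\Big(\mu^{-4N}+e^{-2bY^d}+e^{-2g^2r^2}+\sup_{|t|\le r}\|v_\mu(t)\|_{L^2(\supp\nabla\chi)}\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $0\le\phi\le2\Theta$. Also $1\le B\le e\lambda^{3/2}\le Ce^\Theta$, by \eqref{B} and $|J|\ge1$. Put $X:=\|B^{1/2}e^\phi\chi qu_0\|^2$. From \eqref{init}, \eqref{carl} and \eqref{lin},
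\begin{equation}\label{X}
X\le Ce^{5\Theta}\mu^{-4N}+4C_0\int_\R e^{-2g^2t^2}\Big(\|e^\phi\chi qR_\mu\|^2+\|e^\phi[\Delta,\chi]v_\mu\|^2\Big)dt .
\end{equation}
In the term containing $qR_\mu$, the region $|x_n|\le Y+1$ contributes at most $X/2$, by \eqref{abs}. The remaining region contributes at most $Ce^{4\Theta-2bY^d}$, by \eqref{A3} and \eqref{bd}. For the commutator, split the integral at $|t|=r$ and use \eqref{comm} and \eqref{bd}. Absorbing $X/2$ gives \eqref{apriori}.
\end{proof}

\subsection{End of the proof of Theorem \ref{T1}}\label{SS34}
Choose exponents with
$$
(2d_0+7)/6\le\gamma_1<\gamma<d .
$$
If $d>2$, we also require $\gamma_1>2$ and $\gamma<3\gamma_1-4$, which is possible. For large $\mu$ define $Y$, $g$ and $r$ by
$$
Y^\gamma=4N\log\mu,\qquad g=Y^{(3\gamma_1-4)/2},\qquad r=Y^{\gamma/2}/g .
$$
Take $j=n$, $J=[-Y-1,Y+1]$ and $\chi=\chi_0(x_n+Y+1)-\chi_0(x_n-Y)$.

\smallskip
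\emph{Choice of the weight.} We put convexity where $R_\mu$ is large. For $y\in\R$ set
$$
\Xi(y):=g\sum_{|\alpha|\le2N}\int_\R\int_\Omega e^{-2g^2t^2-\seq{x_n-y}/2}\,|\p_x^\alpha R_\mu(x,t)|^2\,dx\,dt .
$$
Then $|\Xi'|\le\Xi$ and $|\Xi''|\le\Xi$. By \eqref{bd}, $\Xi$ is bounded in $L^1(\R)\cap L^\infty(\R)$ uniformly in $\mu$, so $\int_\R\Xi^2\le C$. Since $2N>n/2+1$ and $R_\mu=0$ on $\Gamma$, the Sobolev embedding gives
$$
|R_\mu(x,t)|\le C\rho(x)\|R_\mu(t)\|_{H^{2N}(\omega\times(x_n-1,x_n+1))}.
$$
Together with \eqref{low}, this yields for $x_n\in J$
$$
\int_\R e^{-2g^2t^2}|R_\mu(x,t)|^2dt\le Cg^{-1}\rho(x)^2\,\Xi(x_n)\le Cg^{-1}Y^{d_0}\,\Xi(x_n)\,|u_0(x)|^2 .
$$
So \eqref{abs} holds for $B:=g+C_1g^{-1}Y^{d_0}\Xi$, with a large fixed $C_1$. Because $6\gamma_1\ge2d_0+7$,
$$
\int_JB^2\le C\big(Y^{3\gamma_1-3}+Y^{2d_0+4-3\gamma_1}\big)\le CY^{3\gamma_1-3}.
$$
Thus \eqref{B} holds with $\lambda=C_2Y^{\gamma_1-1}$ for a fixed $C_2$. In particular $\Theta\le CY^{\gamma_1}=o(\log\mu)$.

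\smallskip
\emph{The estimate in terms of $\mu$.} Suppose that all the times \eqref{horizon} are admissible. Lemma \ref{L2} bounds the last term of \eqref{apriori} by $2e^{-Y^\gamma}=2\mu^{-4N}$. Also $g^2r^2=Y^\gamma$ and $d>\gamma$. Lemma \ref{L3} therefore gives
\begin{equation}\label{qu0}
\|\chi qu_0\|\le\mu^{-2N+o(1)},\qquad\mu\to\infty .
\end{equation}
On $\{|x_n|\le Y\}$ we have $\rho\le CY^{d_0/2}|u_0|$, and $Y=\mu^{o(1)}$. On $\{|x_n|>Y\}$, the $L^2$-norm of $q$ is at most $Ce^{-bY^d/2}\le C\mu^{-2N}$. Hence
\begin{equation}\label{rq}
\|\rho q\|\le\mu^{-2N+o(1)}.
\end{equation}
Let $\tilde\rho\in C^\infty(\overline\omega)$ be comparable to $\rho$. For fixed $x_n$, Hardy's inequality and interpolation give
$$
\|q\|_{L^2(\omega)}\le C\|\tilde\rho q\|_{H^1(\omega)}\le C\|\tilde\rho q\|_{L^2(\omega)}^{1-\frac1{2N}}\|\tilde\rho q\|_{H^{2N}(\omega)}^{\frac1{2N}}\le C\|\rho q\|_{L^2(\omega)}^{1-\frac1{2N}} .
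$$
Square this, integrate over $|x_n|\le Y$ and use H\"older's inequality. With \eqref{rq} and the above bound on $\{|x_n|>Y\}$, we get
\begin{equation}\label{q}
\|q\|\le\mu^{-(2N-1)+o(1)}.
\end{equation}

\smallskip
\emph{Choice of $\mu$.} If $d>2$, then $\gamma>2$ and $r\to0$, so the right hand side of \eqref{horizon} tends to $0$. We take $\mu=\ell^{1/\beta}$, and condition (i) of \eqref{adm} holds for small $\delta$. As $\beta$ may be fixed arbitrarily close to $1$, \eqref{rq} and \eqref{q} give \eqref{E1} and \eqref{E2}.

If $d\le2$, then $\gamma<2$ and $r\le Y$, so the right hand side of \eqref{horizon} is at most $C\mu^{\beta(2-\gamma)/d}$. Condition (ii) of \eqref{adm} then holds for
$$
\mu=c\,\ell^{1/\varsigma},\qquad\varsigma:=1+\beta+2\beta(2-\gamma)/d .
$$
Since $\varsigma\to4/d$ as $\beta\downarrow1$ and $\gamma\uparrow d$, we obtain \eqref{E1} and \eqref{E2} for every $\epsilon<Nd/2$. \qed

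\subsection{Proof of Corollary \ref{C1}}
Choose $M$ large enough to bound $p_1$ in $W^{2,\infty}$. Since $H_1u_0=H_2u_0-qu_0\in H^2\cap H^1_0$, we have $u_0\in D(H_1^2)$. So \eqref{lin} and \eqref{bd} remain true, and \eqref{init} holds with $\mu^{-2}$ on the right.

For $y>0$, the proof of Lemma \ref{L1}(a) uses \eqref{A3} only near $\Omega(y)$, and it applies with $\Gamma_*$ replaced by $S_*\times(y_0,\infty)$. On this set $\delta=0$, so every time is admissible. The bound of Lemma \ref{L2} on $\Omega(Y)$ thus holds for every $r$.

Take the parameters of Subsection \ref{SS34}, but with $Y^\gamma=4\log\mu$, and return to \eqref{X}. The term containing $qR_\mu$ is absorbed entirely, as $\chi$ is supported in $\{|x_n|\le Y+1\}$. The commutator on $\Omega(Y)$ is estimated as before. On $\Omega(-Y-1)$ we use only \eqref{bd} and $\phi\le2\lambda$. Since $\phi\ge\lambda Y/2$ for $x_n\ge-Y/2$, we find
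$$
e^{\lambda Y}\|qu_0\|^2_{L^2(\omega\times(-Y/2,Y/2))}\le Ce^{4\lambda}+Ce^{CY^{\gamma_1}-Y^\gamma}.
$$
Letting $Y\to\infty$ gives $qu_0=0$, hence $q=0$. \qed

\subsection{End of the proof of Theorem \ref{T2}}
Choose $d_0/3<\gamma_1<\gamma<\min(d,3\gamma_1)$. Let $\chi\in C_0^\infty(\omega;[0,1])$ equal $1$ near $\omega\setminus\omega_0$. Then $\chi q=q$, and $\mathcal K:=\supp\nabla\chi$ is a compact subset of $\omega_0$. Take $j=1$, and an interval $J$ with $|J|\ge1$ that contains the projection of $\overline\omega$ on the $x_1$-axis. Set
$$
\mu=\ell^{1/\beta},\quad Y^\gamma=4N\log\mu,\quad B=g=Y^{3\gamma_1/2},\quad\lambda=|J|^{1/3}Y^{\gamma_1},\quad r=T/2 .
$$
Since $2N>n/2$, \eqref{bd} gives $|R_\mu|\le C$. By \eqref{low2}, the left hand side of \eqref{abs} is at most $Cg^{-1}Y^{d_0}|qu_0|^2$. As $3\gamma_1>d_0$, \eqref{abs} holds for large $\mu$.

Every $|t|\le r$ is admissible, so Lemma \ref{L1}(b) bounds the last term of \eqref{apriori} by $e^{-c\mu^\beta}$. Moreover $g^2r^2\ge Y^\gamma$ and $\Theta=o(\log\mu)$. Hence \eqref{qu0} holds. Using \eqref{low2} for $|x_n|\le Y$ and \eqref{A3} for $|x_n|>Y$, we get $\|q\|\le\mu^{-2N+o(1)}$. Taking $\beta$ close to $1$ proves \eqref{E3}. \qed

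\section{Low energy observability: proof of Lemma \ref{L1}}\label{S4}

\subsection{An elliptic interpolation inequality}
We use the classical H\"older propagation of smallness from the boundary, up to a Dirichlet boundary. See \cite[Section 3]{LR1} and \cite[Chapter 5]{LLR}. The underlying Carleman estimates absorb bounded potentials, so the constants depend on $p$ only through $M$.

\begin{proposition}\label{P2}
Let $\mathcal O=\omega$ or $\mathcal O=\omega_0$, and let $\mathcal O'\subset\mathcal O$ be open with $\overline{\mathcal O'}\subset\mathcal O\cup\p\omega$. In the variables $(s,x',x_n)$, put
$$
D:=(-2,2)\times\mathcal O\times(-2,3),\qquad D':=(-1,1)\times\mathcal O'\times(0,1),
$$
and $\Sigma:=(-2,2)\times S_*\times(-2,3)$. There are $C>0$ and $\theta\in(0,1)$ such that
$$
\|W\|_{H^1(D')}\le C\|W\|_{H^2(D)}^{1-\theta}\Big(\|(\p_s^2+\Delta-p)W\|_{L^2(D)}+\|\p_\nu W\|_{L^2(\Sigma)}\Big)^\theta
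$$
whenever $\|p\|_{L^\infty}\le M$ and $W\in H^2(D)$ vanishes for $x'\in\p\omega$.
\end{proposition}

The same constants serve for all translates in $x_n$. By the trace theorem in $s$, the left hand side may be replaced by $\|W(0,\cdot)\|_{L^2(\mathcal O'\times(0,1))}$.

\subsection{From the Schr\"odinger equation to an elliptic equation}
Fix an admissible $t$. For $|s|\le2$ define
$$
G(s,E):=-iE\cosh(s\sqrt E)\,\pi_\mu(E),\qquad W_j(s):=G(s,H_j)u_j(t),
$$
and $W:=W_1-W_2$. The function $G$ is entire in $E$, and $\p_s^2W_j=H_jW_j$. Therefore
\begin{equation}\label{W}
(\p_s^2+\Delta-p_1)W=-qW_2,\qquad W=0\ \text{ on }\Gamma,\qquad W(0)=v_\mu(t).
\end{equation}
Write $E=\mu^2(\xi+i\eta)$ with $|\eta|\le1$. Then $|\pi_\mu(E)|\le Ce^{-\xi^{2k}/2}$ and $|s\sqrt E|\le2\mu(1+|\xi|)$. Young's inequality gives $3\mu|\xi|\le\xi^{2k}/4+C\mu^{\beta_0}$. Consequently
\begin{equation}\label{G}
(1+|E|)\,e^{\mu|\xi|}\,|\p_s^lG(s,E)|\le Ce^{C\mu^{\beta_0}}e^{-\xi^{2k}/8},\qquad l=0,1,2 .
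\end{equation}
By the spectral theorem and \eqref{reg},
\begin{equation}\label{Wbd}
\sum_{l\le2}\|\p_s^lW_j(s)\|_{H^2(\Omega)}\le Ce^{C\mu^{\beta_0}} .
\end{equation}

\begin{lemma}\label{L4}
For large $\mu$ and $|s|\le2$, we have $\|\p_\nu W(s)\|_{L^2(\Gamma_*)}\le Ce^{-c\mu^\beta}$.
\end{lemma}

\begin{proof}
Let $h(t'):=\p_\nu(u_1-u_2)(t')|_{\Gamma_*}$. This is a bounded function from $\R$ to $L^2(\Gamma_*)$, and we denote its norm by $|h(t')|$. Put
$$
F(s,z):=\frac1{2\pi}\int_\R e^{izE}G(s,E)\,dE,\qquad z\in\mathbb C .
$$
Fourier inversion gives
\begin{equation}\label{rep}
\p_\nu W(s)=\int_\R F(s,t')\,h(t+t')\,dt'\quad\text{on }\Gamma_* .
\end{equation}
Move the contour defining $F$ to $\im E=\mu^2\operatorname{sgn}t'$. Then \eqref{G} yields
\begin{equation}\label{F}
|F(s,t'-i\sigma)|\le Ce^{C\mu^{\beta_0}-\mu^2|t'|},\qquad t'\in\R,\quad0\le\sigma\le1/\mu .
\end{equation}

Suppose first that (i) holds in \eqref{adm}. Since $u_0$ and $p_j$ are real, $h(-t')=\overline{h(t')}$. Splitting \eqref{rep} at $|t'|=T/2$, we obtain
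$$
\|\p_\nu W(s)\|_{L^2(\Gamma_*)}\le Ce^{C\mu^{\beta_0}}\big(\delta+e^{-\mu^2T/2}\big).
$$
This suffices, because $\delta\le e^{-\mu^\beta}$ and $\beta_0<\beta<2$.

Suppose now that (ii) holds. As $H_j\ge-M$, the function $h$ extends holomorphically to $\{\im z<0\}$, and is continuous up to the real axis. For a suitable $C$, the function $\tilde h(z):=C^{-1}e^{-iMz}h(z)$ satisfies $|\tilde h|\le1$ there. Thus $\log|\tilde h|$ is subharmonic and nonpositive. For $0<\sigma\le1$, the Poisson kernel with pole $\tau-i\sigma$ is at least $c\sigma\seq{\tau}^{-2}$ on $(0,T)$. With Jensen's inequality, this gives
$$
\log|\tilde h(\tau-i\sigma)|\le\frac{c\sigma}{\seq{\tau}^2}\int_0^T\log|\tilde h(t')|\,dt'\le\frac{cT\sigma}{\seq{\tau}^2}\log(C\delta).
$$
Take $\sigma=1/\mu$. By (ii), $|h(t+t'-i/\mu)|\le Ce^{-c\mu^\beta}$ for $|t'|\le1$. Move the contour in \eqref{rep} to $\R-i/\mu$, split it at $|t'|=1$, and use \eqref{F}. We get
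$$
\|\p_\nu W(s)\|_{L^2(\Gamma_*)}\le Ce^{C\mu^{\beta_0}}\big(e^{-c\mu^\beta}+e^{-\mu^2}\big),
$$
which proves the lemma.
\end{proof}

\subsection{Completion of the proof}
For (a), apply Proposition \ref{P2} to $W$ with $\mathcal O=\mathcal O'=\omega$, translated by $y$. If $|y|^d\ge\mu^\beta$, then \eqref{A3} gives $|q|\le Ce^{-c\mu^\beta}$ on $\omega\times(y-2,y+3)$. From \eqref{W}, \eqref{Wbd} and Lemma \ref{L4},
$$
\|v_\mu(t)\|_{L^2(\Omega(y))}\le Ce^{C\mu^{\beta_0}-c\theta\mu^\beta}.
$$
This gives (a), since $\beta_0<\beta$.

For (b), take $\mathcal O=\omega_0$ and $\mathcal K\subset\mathcal O'\Subset\omega_0$. The source in \eqref{W} vanishes in $\Omega_0$. We square the inequality of Proposition \ref{P2}, sum over all integer translates in $x_n$, and apply H\"older's inequality to the sum. The result is
$$
\|v_\mu(t)\|_{L^2(\mathcal K\times\R)}\le C\|W\|_{H^2((-2,2)\times\Omega)}^{1-\theta}\|\p_\nu W\|_{L^2((-2,2)\times\Gamma_*)}^\theta .
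$$
Now \eqref{Wbd} and Lemma \ref{L4} give (b). \qed

\section{Optimality of the exponent: proof of Theorem \ref{T3}}\label{S5}

Let $U$ and $U'$ be the open balls in $\R^{n-1}$ with center $(1,0,\dots,0)$ and radii $1/4$ and $1/8$. For a small $r_0>0$, to be fixed in terms of $n$ only, put
$$
\omega:=\{r_0<|x'|<2\},\qquad S_*:=\{|x'|=r_0\},\qquad\omega_0:=\omega\setminus\overline U .
$$
Let $A$ be the Dirichlet realization of $-\Delta_{x'}$ in $\omega$. Let $\vartheta$ be the polar angle of $(x_1,x_2)$, so that $\p_\vartheta=x_1\p_2-x_2\p_1$.

\subsection{A wave that stays away from the inner boundary}

\begin{lemma}\label{L5}
For large $m$ there is a real $f\in C_0^\infty(U)$ such that $f=\cos m\vartheta$ on $U'$, $|\p^\alpha f|\le Cm^{|\alpha|}$ for $|\alpha|\le2N+2$, and
\begin{equation}\label{tunnel}
\sup_{t\in\R}\|\p_\nu e^{-itA}A^jf\|_{L^2(S_*)}\le Ce^{-cm},\qquad j=0,1 .
\end{equation}
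\end{lemma}

\begin{proof}
The constants $K_1,\dots,K_4$ below depend only on $n$. Put $k:=2[\eta m]$, where $\eta\in(0,1/2)$ is small. By \cite[Theorem 1.4.2]{H} there is a real $a\in C_0^\infty(U)$, equal to $1$ on $U'$, with $|\p^\alpha a|\le(K_1k)^{|\alpha|}$ for $|\alpha|\le k$. Since $\p_\vartheta$ has linear coefficients, expanding $\p_\vartheta^k$ gives $|\p_\vartheta^ka|\le(K_2k)^k$.

Set $f:=a\cos m\vartheta$. Apply Cauchy's inequalities to $\cos m\vartheta$ on polydiscs of radius a small multiple of $|\alpha|/m$, and then Leibniz' formula. This gives $|\p^\alpha f|\le(K_3m)^{|\alpha|}$ for $|\alpha|\le k$.

Expand $f$ in an orthonormal basis of joint eigenfunctions $\mathsf e$, with $A\mathsf e=E\mathsf e$ and $\p_\vartheta\mathsf e=il\mathsf e$. Let $K_4:=4nK_3^2$ and write $f=f_1+f_2+f_3$. Here $f_1$ collects the terms with $E>K_4m^2$, $f_2$ collects the remaining terms with $|l|\le m/2$, and $f_3$ is the rest. Then
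$$
\|A^2f_1\|_{L^2(\omega)}\le(K_4m^2)^{2-k/2}\|A^{k/2}f\|_{L^2(\omega)}\le Cm^42^{-k}.
$$
Only the angular modes of $a$ of order at least $m/2$ contribute to $f_2$. If $\eta\le1/(8K_2)$, we therefore have
$$
\|A^2f_2\|_{L^2(\omega)}\le Cm^4(2/m)^k\|\p_\vartheta^ka\|_{L^2(\omega)}\le Cm^42^{-k}.
$$
By the trace theorem, $f_1$ and $f_2$ satisfy \eqref{tunnel}.

By Weyl's law, $f_3$ has $O(m^{n-1})$ terms, and their coefficients are bounded. Each of them has $E\le K_4m^2$ and $|l|>m/2$. With $\Psi:=m(3r_0-|x'|)_+$, Agmon's identity reads
$$
\int_\omega|\nabla(e^\Psi\mathsf e)|^2=\int_\omega\big(E+|\nabla\Psi|^2\big)e^{2\Psi}|\mathsf e|^2 .
$$
The left hand side is at least $\int_\omega l^2|x'|^{-2}e^{2\Psi}|\mathsf e|^2$. Fix $r_0$ so that $(6r_0)^{-2}\ge K_4+2$. Then
$$
m^2\int_{\omega\cap\{|x'|<3r_0\}}e^{2\Psi}|\mathsf e|^2\le E\le K_4m^2 .
$$
Hence the $L^2$-norm of $\mathsf e$ on the shell $\{r_0<|x'|<2r_0\}$ is at most $Ce^{-mr_0}$. Interpolating with $\|\mathsf e\|_{H^2(\omega)}\le Cm^2$, we see that its $H^{7/4}$-norm on this shell is at most $Ce^{-cm}$. The same bound follows for $\|\p_\nu\mathsf e\|_{L^2(S_*)}$, so $f_3$ satisfies \eqref{tunnel} too.
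\end{proof}

\subsection{The potentials and the initial state}
Let $\varphi>0$ be a first eigenfunction of $A$, with eigenvalue $E_1$. By Hopf's lemma, $\varphi\ge c\rho$. Put
$$
\psi(x_n):=\seq{x_n}^{-d_0/2},\qquad p_1:=\psi''/\psi .
$$
All derivatives of $p_1$ are bounded, $\psi$ lies in every $H^s(\R)$, and $H_1(\varphi\psi)=E_1\varphi\psi$. Fix $\zeta_0\in C_0^\infty((-1,1);[0,1])$ equal to $1$ on $[-1/2,1/2]$. Define $y>0$ by $b\seq{y}^d=2N\log m$, and set
$$
\zeta(x_n):=\zeta_0(x_n/y),\qquad\varepsilon:=m^{-2N-2},\qquad u_0:=(\varphi+\varepsilon f\zeta)\psi .
$$
For large $m$ we have $u_0\ge\varphi\psi/2$ and $\|u_0\|_{H^{2N+2}(\Omega)}\le C$. This gives both lower bounds on $|u_0|$.

Define $p_2:=E_1+\Delta u_0/u_0$, so that $H_2u_0=E_1u_0$. Then \eqref{A2} holds for $p_2$. It also holds for $p_1$, since $u_0-\varphi\psi\in C_0^\infty(\Omega)$. A direct computation gives
$$
q=p_2-p_1=\varepsilon\,\frac{(\Delta_{x'}f+E_1f)\zeta+f\,(\zeta''+2\zeta'\psi'/\psi)}{\varphi+\varepsilon f\zeta}.
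$$
So $q$ is supported in $U\times(-y,y)$ and is bounded in $W^{2N,\infty}(\Omega)$ uniformly in $m$. On its support, $|q|\le Cm^{-2N}=Ce^{-b\seq{y}^d}$. This proves \eqref{A1} and \eqref{A3}, and $q=0$ in $\Omega_0$. On $U'\times(-y/2,y/2)$,
$$
q=\varepsilon\Big(E_1-\frac{m^2}{x_1^2+x_2^2}\Big)\frac{\cos m\vartheta}{\varphi+\varepsilon f}.
$$
Therefore $\|\rho q\|\ge c\,m^{-2N}y^{1/2}\ge c\,m^{-2N}(\log m)^{1/(2d)}$.

Finally, let $A_n:=-\p_{x_n}^2+p_1$ in $L^2(\R)$. The two solutions are
$$
u_2=e^{-iE_1t}u_0,\qquad u_1=e^{-iE_1t}\varphi\psi+\varepsilon\,(e^{-itA}f)\,e^{-itA_n}(\zeta\psi).
$$
As $f$ vanishes near $\p\omega$,
$$
\p_\nu(u_1-u_2)=\varepsilon\,(\p_\nu e^{-itA}f)\,e^{-itA_n}(\zeta\psi)\quad\text{on }\Gamma_* .
$$
Since $\|\zeta\psi\|_{H^2(\R)}\le C$, \eqref{tunnel} gives $\delta_1\le Ce^{-cm}$. Thus $\Phi(\delta)\le\Phi(\delta_1)\le C/m$. This is incompatible with \eqref{E1} and \eqref{E3} when $\epsilon\ge2N$. \qed

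\end{document}
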